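\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\expn}{\operatorname{exp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\M}{\mathrm M}
\newcommand{\B}{\widetilde{\mathrm B}_0}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
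\newcommand{\fh}{\mathfrak h}
\newcommand{\E}{\mathsf E}
\newcommand{\wt}{\widetilde}

\title[Schur multiplier exponents beyond the square]%
{Schur multiplier exponents of finite $p$-groups:\\ beyond the square of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schur exponent conjecture, that $\expn\M(G)$ divides $\expn G$ for every finite group $G$, is known to be false. Moravec conjectured that $\expn\M(G)$ always divides $(\expn G)^2$.

We disprove Moravec's conjecture at every prime $p$. Given $\varepsilon>0$ and a sufficiently large power $q$ of $p$, we construct a four-generator finite group of exponent $q$ whose Schur multiplier has exponent greater than $q^{3-\varepsilon}$. The same lower bound holds for its Bogomolov multiplier. The groups are quotients of the surface group of genus two. The proof extracts roots of central characters by gluing roots that are invariant under cyclic subgroups.
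\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Schur multiplier $\M(G)=H_2(G,\Z)$ governs the central extensions and the projective representations of a finite group $G$ \cite{Schur1904}. Its quotient $\B(G)$, the Bogomolov multiplier, is an obstruction in Noether's rationality problem \cite{Moravec2012}. Using the solution of the restricted Burnside problem, Moravec \cite{Moravec2007} bounded $\expn\M(G)$ in terms of $\expn G$ alone, and he has recently done the same for higher homology \cite{Moravec2026}. These bounds are enormous, and the true rate of growth is unknown.

The divisibility $\expn\M(G)\mid\expn G$ holds for many groups. For instance, Xing and Zheng \cite{XingZheng2026} proved it for $p$-groups of class at most $2p-2$, with $p$ odd. Counterexamples were found by Bayes, Kautsky and Wamsley \cite{BKW1974} in exponent $4$, and by Vaughan-Lee \cite{VaughanLee2020,VaughanLee2021} in exponents $5$, $9$ and several others. They are quotients of
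\[
   \Gamma=\langle a_1,b_1,a_2,b_2\mid [b_1,a_1]=[b_2,a_2]\rangle,
\]
and they satisfy $\expn\M(G)=p\expn G$. Two weaker conjectures are consistent with these examples. Antony, Komma and Thomas \cite{AKT} conjectured that $\expn\M(G)\mid p\expn G$ for finite $p$-groups. Moravec \cite[Conjecture~1.3]{Moravec2019} conjectured that $\expn\B(G)\mid\expn G$, and in particular that the following question has a positive answer; see also \cite[Conjecture~2]{Thomas2021}.

\begin{question}
Does $\expn\M(G)$ divide $(\expn G)^2$ for every finite group $G$?
\end{question}

The answer is positive for metabelian groups \cite{Moravec2007}, for groups of exponent at most $7$ \cite{Sambonet2017}, and for $p$-groups of class less than $p(2p-1)$ with $p$ odd \cite[Theorem~1.1]{XingZheng2026}. We show that it is negative in general.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $\varepsilon>0$. For every sufficiently large power $q$ of $p$, the group $\Gamma$ has a finite quotient $G$ of exponent $q$ such that
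\[
   \expn\M(G)\ \ge\ \expn\B(G)\ >\ q^{3-\varepsilon}.
\]
\end{theorem}

Table~\ref{tab:comparison} compares this with the earlier examples. Write $R(2,q)$ for the largest finite two-generator group of exponent $q$. It is known that $\expn\M(R(2,q))=q$ for $q=2,3,4,5,7$ \cite{VaughanLee2021}.

\begin{corollary}\label{cor:main}
Let $p$ be a prime, let $\varepsilon>0$, and let $q$ be a sufficiently large power of $p$.
\begin{enumerate}
\item Some finite group $G$ of exponent $q$ satisfies $\expn\M(G)\nmid q^2$ and $\expn\B(G)\nmid q^2$. In particular, all the conjectures above fail at $p$.
\item Some finite $p$-group $H$ satisfies $\expn(H/Z(H))\mid q$ and $\expn H'>q^{3-\varepsilon}$.
\item We have $\expn\M(R(2,q))>q^{2-\varepsilon}$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} comes from a general result on roots of characters. For a group $H$, put $\Phi(H)=H^pH'$, and call a subgroup of $H$ \emph{open} if it contains an iterate $\Phi^k(H)$. Let
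\[
   \wt\Gamma=\langle a_1,b_1,a_2,b_2,z\mid z\text{ central},\ [b_1,a_1][a_2,b_2]=z\rangle,
\]
and write $\wt S$ for the preimage in $\wt\Gamma$ of a subset $S$ of $\Gamma=\wt\Gamma/\langle z\rangle$. Put $\T=\Q_p/\Z_p$. A \emph{central character} on an open normal subgroup $R$ of $\Gamma$ is a homomorphism $\psi:\wt R\to\T$ that is invariant under conjugation by $\Gamma$. The order of $\psi(z)$ then divides $\expn\M(\Gamma/R)$.

\begin{theorem}\label{thm:roots}
Let $p$ be a prime and let $\varepsilon>0$. There are an integer $k$ and powers $Q>1$ and $T\ge Q^{3-\varepsilon}$ of $p$ with the following property. Let $\psi$ be a central character on an open normal subgroup $R$ of sufficiently large index in $\Gamma$. Then there is a central character $\psi^+$ on an open normal subgroup $R^+$ such that
\begin{enumerate}
\item $\Phi^k(R)\le R^+\le R$;
\item $u^Q\in R^+$ for every $u\in R\setminus\Phi(R)$;
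\item $T\psi^+(z)=\psi(z)$.
\end{enumerate}
\end{theorem}

The exponent of $R/R^+$ may be far larger than $Q$. This does no harm, since $k$ is independent of $R$: when the theorem is iterated, only the elements in (2) make the exponent grow.

The exponent $3$ arises as follows. An $r$-th root of $\psi$ becomes invariant on $R^rR'$, which gains a factor $r$ at the cost of a factor $r$ in the exponent. A higher root can still be chosen invariant under any one cyclic subgroup of $\Gamma/R$. We glue such roots by an approximate partition of unity, and then glue again to remove the error. Each gluing gains almost another factor $r$ at almost no further cost.

Several ingredients have earlier sources. Power maps of central extensions are used to study $\expn\M(G)$ in \cite{Moravec2007,Sambonet2015}, and power maps that factor through the Frattini quotient occur in Wall's work on the Hughes problem \cite{Wall1967}. Our triangular matrices are a form of the Magnus embedding, and the use of distinct diagonal entries was suggested by Kuzmin's nil algebras \cite{Kuzmin1975}. Graded Lie rings with trivial zero component go back to Higman \cite{Higman1957}. Lemma~\ref{lem:inert} says that a certain ideal is inert in the sense of Halperin and Lemaire \cite{HalperinLemaire1987}.

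Section~\ref{sec:preliminaries} contains the facts we need about surface groups. Section~\ref{sec:power} constructs groups with prescribed power maps, which give the first gluing. Section~\ref{sec:product} proves the product theorem behind the second gluing. Theorem~\ref{thm:roots} is proved in Section~\ref{sec:roots}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:multipliers}.

\section{Notation and preliminary results}\label{sec:preliminaries}

The prime $p$ is fixed throughout. We write $u^g=g^{-1}ug$ and $[u,g]=u^{-1}u^g$. A \emph{line of $H$} is a one-dimensional subspace $\lambda$ of $H/\Phi(H)$. For $u\in H\setminus\Phi(H)$, we put $\delta_\lambda(u)=1$ if the image of $u$ spans $\lambda$, and $\delta_\lambda(u)=0$ otherwise.

Let $e$ be a power of $p$ and let $K\le H^eH'$. A homomorphism $y:H\to\Z_p$ gives a homomorphism $y/e:K\to\Z_p$, and $(y/e)(u^e)=y(u)$ whenever $u^e\in K$. If $H$ and $K$ are normal in $\Gamma$ and $y$ is $\Gamma$-invariant modulo $r$, then so is $y/e$.

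For $j\ge1$, fix $P_j\in\Z[X]$ of degree less than $2j$ with $P_j\equiv0\pmod{X^j}$ and $P_j\equiv1\pmod{(X-1)^j}$. For $t\in\Z_p$ and $\delta\in\{0,1\}$ we then have
\begin{equation}\label{eq:idempotent}
   t\equiv\delta\pmod m\quad\Longrightarrow\quad P_j(t)\equiv\delta\pmod{m^j}.
\end{equation}

\subsection{Surface groups}

A \emph{surface group} is the fundamental group of a closed oriented surface of genus at least two. Thus $\Gamma$ is a surface group of genus two. We use the following standard facts about a surface group $H$ of genus $g$ and an open subgroup $K$; see \cite{Brown1982} and \cite[Chapter~6]{FarbMargalit2012}. Here $n$ is a power of $p$.

\begin{enumerate}
\item[(S1)] We have $H/H'\cong\Z^{2g}$, and $K$ is a surface group of genus $[H:K](g-1)+1$. In particular, homomorphisms $H\to\Z/n$ lift to $\Z_p$, and homomorphisms $H\to\T$ lift to $\Q_p$.
\item[(S2)] The cup product is a unimodular alternating form $\langle\ ,\ \rangle_H$ on $\Hom(H,\Z)$, and $\langle a,b\rangle_K=[H:K]\langle a,b\rangle_H$. Poincar\'e duality identifies the corestriction $\Hom(K,\F_p)\to\Hom(H,\F_p)$ with the natural map $K/\Phi(K)\to H/\Phi(H)$.
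\item[(S3)] Every symplectic basis of $H_1(H,\Z/n)$ is the image of a \emph{standard generating set} $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$, that is, one with defining relation $\prod_i[\alpha_i,\beta_i]=1$.
\item[(S4)] If $H$ is open in $\Gamma$, then $\wt H/\wt H'\cong\Z^{2g}\oplus\Z/[\Gamma:H]$, and $z$ generates the finite summand.
\end{enumerate}
The last fact expresses the multiplicativity of the Euler number in finite covers.

\begin{lemma}\label{lem:cyclic}
Let $K$ be an open normal subgroup of a surface group $H$, and suppose that $H/K=\langle gK\rangle$ is cyclic of order $s$.
\begin{enumerate}
\item If $s>1$, then $g^s\notin\Phi(K)$.
\item Let $n$ be a power of $p$, and let $y:K\to\Z/n$ be an $H$-invariant homomorphism. Then some homomorphism $H\to\Q_p$ maps $K$ into $\Z_p$ and reduces to $y$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift $H\to H/K\cong\Z/s$ to $a:H\to\Z_p$. The homomorphism $a/s:K\to\Z_p$ takes a unit value at $g^s$.

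For (2), the group $H/\ker y$ is abelian, since it has a central subgroup with cyclic quotient. Hence $y/n:K\to\T$ extends to $H$. Lift the extension to $\Q_p$ and multiply by $n$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $M$ be an open subgroup of a surface group $H$ with $H^p\le MH'$, and let $n$ be a power of $p$ with $p^2n\mid[H:M]$. Let $y_1,\ldots,y_l:H\to\Q_p$ be homomorphisms that map $M$ into $\Z_p$. Then $(y_1,\ldots,y_l):M\to(\Z/n)^l$ factors through a free group.
\end{lemma}

\begin{proof}
The homomorphisms $M\to\Z_p$ that extend to homomorphisms $H\to\Q_p$ form a direct summand $Y$ of $\Hom(M,\Z_p)$. The extensions take values in $p^{-1}\Z_p$, so $Y$ is isotropic modulo $n$ by (S2). A basis of $Y/nY$ therefore extends to a symplectic basis of $\Hom(M,\Z/n)$. By (S3), the group $M$ has a standard generating set such that $Y$ vanishes modulo $n$ on all the $\beta_i$. The quotient of $M$ by the normal closure of the $\beta_i$ is free.
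\end{proof}

\subsection{Stabilizers of lines}

Let $R$ be an open normal subgroup of $\Gamma$. Then $[R:\Phi(R)]=p^{2[\Gamma:R]+2}$. If $\Phi(R)\le M\le\Gamma$ and $M/\Phi(R)$ is cyclic, then $(M\cap R)/\Phi(R)$ has order at most $p$, and so
\begin{equation}\label{eq:index}
   [M:\Phi(R)]\le p[\Gamma:R],\qquad [MR:M]\ge p^{2[\Gamma:R]+1}.
\end{equation}

\begin{lemma}\label{lem:stabilizer}
Let $x:R\to\Z_p$ be a homomorphism that is $\Gamma$-invariant modulo $p$. Put $R_0=\Phi(R)$ and $x_0=x/p$. Let $\lambda$ be a line of $R_0$ on which $x_0$ is nonzero modulo $p$, and let $M_\lambda$ be its stabilizer in $\Gamma$. Then $M_\lambda/R_0$ is cyclic. Moreover, if $g\in M_\lambda$ has order $s>1$ modulo $R_0$, then $x_0(g^s)$ is a unit.
\end{lemma}

\begin{proof}
The $p$-group $M_\lambda/R_0$ fixes $\lambda$ pointwise. Let $g\in M_\lambda$ have order $p$ modulo $R_0$. By Lemma~\ref{lem:cyclic}(1), we have $g\in R$. We claim that $x(g)=x_0(g^p)$ is a unit.

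Suppose not. Then $\hat x=x/p$ maps $M=\langle g\rangle R_0$ into $\Z_p$. Choose $a:R\to\Z_p$ with $a(g)=1$. By (S3), there is a standard generating set of $M$ such that, modulo $p$, the map $a$ is $1$ on $\alpha_1$ and $0$ on the other generators. Since $p^3\mid[R:M]$, we get
\[
   \pm\hat x(\beta_1)\equiv\langle a,\hat x\rangle_M=p^{-1}[R:M]\langle a,x\rangle_R\equiv0\pmod p.
\]
The subgroup $R_0$ is the kernel of $a:M\to\F_p$. Thus $R_0/\Phi(R_0)$ has a basis consisting of $\alpha_1^p$ and $\beta_1$, which are fixed by $M$, and of the $p$ conjugates of each remaining generator, which are permuted cyclically. The fixed vectors are spanned by $\alpha_1^p$, $\beta_1$ and the orbit sums. The map $x_0$ vanishes modulo $p$ on all of these. This contradicts the choice of $\lambda$ and proves the claim, which also gives the last assertion of the lemma.

By the claim, $M_\lambda/R_0$ has no subgroup $C_p\times C_p$. The claim also shows that its central extension $M_\lambda/\ker(x_0\bmod p)$ has a unique subgroup of order $p$, and so is cyclic or generalized quaternion. In the second case $M_\lambda/R_0$ would contain $C_2\times C_2$. Hence both groups are cyclic.
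\end{proof}

\subsection{Central characters and multipliers}

By \cite{Moravec2012}, the group $\B(G)$ is the quotient of $\M(G)$ by the subgroup generated by the classes $g\wedge h$ of commuting pairs.

\begin{lemma}\label{lem:multiplier}
Let $\psi$ be a central character on $R$, and let $K\le\Phi^2(R)$ be an open normal subgroup of $\Gamma$. Then the order of $\psi(z)$ divides $\expn\B(\Gamma/K)$.
\end{lemma}

\begin{proof}
The group $\wt\Gamma/(\wt K\cap\ker\psi)$ is a central extension of $G=\Gamma/K$ by a subgroup of $\T$. It induces a homomorphism $\M(G)\to\T$ with image $\psi(\wt K\cap\wt\Gamma')$, and this image contains $\psi(z)$. We must show that $\psi([\tilde g,\tilde h])=0$ whenever $\tilde g,\tilde h$ lift elements $g,h\in\Gamma$ with $[g,h]\in K$. Put $H=\langle g,h\rangle R$. If $H/R$ is cyclic, then $\wt H/\ker\psi$ is abelian, and we are done.

Otherwise there is a homomorphism $(y_1,y_2):H/R\to\F_p^2$ sending $g,h$ to a basis. The open subgroup $M=\langle g,h\rangle\Phi(R)$ is proper in $H$, because $H/\Phi(H)$ has rank at least four. Hence $\langle y_1,y_2\rangle_M=0$, and $(y_1,y_2)$ lifts to a homomorphism from $M$ to the unitriangular group $\UT_3(\F_p)$. This homomorphism maps $\Phi(R)$ into the centre, so it kills $K$. But it does not kill $[g,h]$, a contradiction.
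\end{proof}

\section{Prescribed power maps}\label{sec:power}

From now on, $e,r,\rho,\beta$ denote powers of $p$, and $d$ denotes a degree. A quantity is \emph{bounded} if it is bounded in terms of $p$ and these parameters. Bounds never depend on the surface group or on the homomorphisms involved. A genus or an index is \emph{large} if it exceeds a suitable bounded number. We let $\kk$ be a finite extension of $\Q_p$ containing the $r$-th roots of unity, with ring of integers $\OO$.

\subsection{Power functions}

Let $R$ be a surface group, let $S\subseteq R$, and let $A$ be an abelian group. We call $h:S\to A$ an \emph{$e$-th power function of depth $k$} if there is a homomorphism
\begin{equation}\label{eq:power}
   \varphi:K=\langle u^e:u\in S\rangle\,\Phi^k(R)\longrightarrow A
\end{equation}
that is trivial on $\Phi^k(R)$ and satisfies $\varphi(u^e)=h(u)$ for all $u\in S$. The depth may always be increased. We take $p^k\ge e$, so that $K\le R^eR'$. An \emph{$e$-th power function} means one of bounded depth. For a function with values in $\kk$, the term means that its reduction modulo $m\OO$ is an $e$-th power function for every power $m$ of $p$, where the bound on the depth may also depend on $m$.

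The following properties are immediate.
\begin{enumerate}
\item[(P1)] It suffices to define $\varphi$ on some subgroup $K_1$ containing the elements $u^e$, and to check that it vanishes on $K_1\cap\Phi^k(R)$.
\item[(P2)] The $e$-th power functions of a given depth form a group. Thus a sum of any number of them has the same depth. Every homomorphism $y:R\to\Z/\rho$ is an $e$-th power function, as one sees by lifting $y$ to $\Z_p$ and dividing by $e$.
\item[(P3)] Suppose that $\Phi^l(R)\le R_1\le R$ with $l$ bounded, and that $u^e\in S_1\subseteq R_1$ for all $u\in S$. If $h$ is an $e'$-th power function on $S_1$, then $u\mapsto h(u^e)$ is an $ee'$-th power function on $S$.
\item[(P4)] The map $\varphi$ is determined by $h$. If $R$ is normal in $\Gamma$ and $S$ is $\Gamma$-stable, then $K$ is normal in $\Gamma$, and every element of $\Gamma$ that fixes $h$ also fixes $\varphi$.
\end{enumerate}

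\subsection{Cycle functions and path functions}

Let $x:R\to\Z/r$ be a surjective homomorphism, and put
\[
   S(x)=\{u\in R:x(u)=1\}.
\]
Let $A$ be a commutative $\OO$-algebra that is free of finite rank over $\OO$. Consider a representation $\sigma$ of $R$ by upper triangular matrices over $A$, with rows and columns indexed by $0,\ldots,d$, such that
\[
   \sigma(u)_{ii}=\zeta_i^{x(u)},\qquad \zeta_i\in\OO,\quad \zeta_i^r=1,\quad \zeta_d=1.
\]
We call $d$ the \emph{degree} of $\sigma$, and write $\E$ for the matrix unit in position $(0,d)$. Let $\beta\le r$.

We call $\sigma$ a \emph{$\beta$-cycle} if $d\ge1$, $\zeta_0=1$, and $\zeta_1^\beta,\ldots,\zeta_d^\beta$ are distinct. In this case, for $u\in S(x)$, a unitriangular matrix over $A\otimes\kk$ conjugates $\sigma(u)$ to $\operatorname{diag}(\zeta_i)+\gamma\E$ for some $\gamma$. Hence
\[
   \sigma(u^r)=1+c_\sigma(u)\E,\qquad c_\sigma(u)=r\gamma\in A.
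\]

We call $\sigma$ a \emph{$\beta$-path} if $A=\OO$ and $\zeta_0^\beta,\ldots,\zeta_d^\beta$ are distinct. In this case, for $u\in S(x)$, the matrix $\sigma(u)$ fixes a unique column vector over $\kk$ with last coordinate $1$. Let $\eta_\sigma(u)$ be its first coordinate.

Consider a function $S(x)\to\kk$. It is a \emph{$\beta$-cycle function} if, after multiplication by a bounded power of $p$, it is a finite sum of functions $\pi\circ c_\sigma$, where $\sigma$ is a $\beta$-cycle and $\pi:A\to\OO$ is $\OO$-linear. It is a \emph{$\beta$-path function} if, after multiplication by a bounded power of $p$, it is an $\OO$-linear combination of functions $\eta_\sigma$. In either case it has \emph{degree at most $d$} if all the $\sigma$ do. Neither the number of terms nor the rank of $A$ need be bounded. For example, a homomorphism $R\to\Z_p$ restricts to a $\beta$-cycle function of degree one.

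\begin{lemma}\label{lem:cycle-power}
Every $\beta$-cycle function of degree at most $d$ is an $r$-th power function on $S(x)$.
\end{lemma}

\begin{proof}
The corner entry is a homomorphism on $\sigma^{-1}(1+A\E)$. The image of $R$ modulo $m$ has a normal series of bounded length with elementary abelian factors. Hence $\sigma$ is trivial modulo $m$ on $\Phi^k(R)$ for a bounded $k$. Now apply (P1) and (P2).
\end{proof}

We next show that, modulo a large divisor of $r$, these functions include the monomials in suitable homomorphisms.

\begin{lemma}\label{lem:functional}
Let $l\ge0$ and $B=\Z_p[Z_1,\ldots,Z_l]/(Z_i^r-1)$. There is a $\Z_p$-linear map $\mathcal E:B\to\Z_p$ such that
\[
   \mathcal E(P)\equiv l!\,P(1,\ldots,1)\pmod{r/\beta},
\]
and such that $\mathcal E$ is a $\kk$-linear combination of evaluations at points $(\zeta_1,\ldots,\zeta_l)$ for which $1,\zeta_1^\beta,\ldots,\zeta_l^\beta$ are distinct.
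\end{lemma}

\begin{proof}
Suppose that $\beta=1$, and let $\mathcal E$ be $(-1)^l$ times the sum of all these evaluations. Summing first over $\zeta_l$ replaces $P$ by the polynomial
\[
   \sum_{\zeta^r=1}P|_{Z_l=\zeta}\;-\;P|_{Z_l=1}\;-\;\sum_{i<l}P|_{Z_l=Z_i}.
\]
The first term has coefficients in $r\Z_p$. So this polynomial has coefficients in $\Z_p$, and its value at $(1,\ldots,1)$ is $-lP(1,\ldots,1)$ modulo $r$. The assertion follows by induction on $l$.

In general, $B$ is free over the subring $B_0$ generated by the $Z_i^\beta$, on the monomials with all exponents less than $\beta$. Let $\pi:B\to B_0$ be the $B_0$-linear map sending each of these monomials to $1$. It preserves the value at $(1,\ldots,1)$. The value of $\pi(P)$ at a point of $B_0$ is a fixed linear combination of the values of $P$ at the points above it. Now compose $\pi$ with the map already constructed for $B_0$, with $r/\beta$ in place of $r$.
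\end{proof}

\begin{lemma}\label{lem:monomial}
Let $s$ be a power of $p$, and let $M$ be a surface group. Let $a,y_1,\ldots,y_d:M\to\Z_p$ be homomorphisms whose reductions modulo $rs$ factor through a common free group. Let $R\le M$ be open with $a(R)=s\Z_p$, and let $x:R\to\Z/r$ be the reduction of $a/s$.
\begin{enumerate}
\item If $d\ge1$, there is a $\beta$-cycle function $f:S(x)\to\Z_p$ of degree at most $d$ with
\[
   f\equiv(d-1)!\,y_1\cdots y_d\pmod{r/\beta}.
\]
It takes equal values at elements that are conjugate in $M$.
\item If $s=1$, there is a $\beta$-path function $\eta:S(x)\to\Z_p$ of degree at most $d$ with
\[
   \eta\equiv d!\,y_1\cdots y_d\pmod{r/\beta}.
\]
\end{enumerate}
The bounds do not depend on $s$.
\end{lemma}

\begin{proof}
Lift the maps induced on the free group to integer-valued homomorphisms, again written $a,y_i$. For (1), put
\[
   C=\Z_p[\theta_1,\ldots,\theta_{d-1}]/(\theta_i^{rs}-1),\qquad\theta_0=\theta_d=1.
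\]
Send a free generator $g$ to the matrix over $C$ with diagonal entries $\theta_i^{a(g)}$, with $y_i(g)$ in position $(i-1,i)$, and with zeros elsewhere. This gives a representation $\sigma$ of $M$.

Let $\Delta(u)$ be the determinant of the matrix obtained from $\sigma(u)-1$ by deleting the first column and the last row. The deleted row and column are zero. Therefore $\Delta(u)$ is unchanged when $\sigma(u)$ is conjugated by an upper triangular matrix whose first and last diagonal entries are $1$. In particular, $\Delta$ is a class function on $M$. When all the $\theta_i$ are set equal to $1$, the determinant is triangular, and its value is $y_1(u)\cdots y_d(u)$ modulo $rs$.

Let $B\le C$ be the subring generated by the $Z_i=\theta_i^s$. Let $\pi:C\to B$ be the $B$-linear map sending to $1$ every monomial with all exponents less than $s$. Put $f=\mathcal E\circ\pi\circ\Delta$. Lemma~\ref{lem:functional} gives the required congruence.

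Let $\zeta$ be one of the points occurring in $\mathcal E$. It defines a map $B\to\OO$, and over $A=C\otimes_B\OO$ the restriction of $\sigma$ to $R$ is a $\beta$-cycle. Computing $\Delta$ at the matrix $\operatorname{diag}(\zeta_i)+\gamma\E$, we find that
\[
   \Delta(u)=r^{-1}c_\sigma(u)\prod_{0<i<d}(1-\zeta_i)\qquad\text{in }A\otimes\kk,\quad u\in S(x).
\]
The map $\pi$ induces an $\OO$-linear map $A\to\OO$, and the coefficients of $\mathcal E$ depend only on $p,r,\beta,d$. Hence $f$ is a $\beta$-cycle function.

For (2), use the same matrices, but let $\theta_0$ be a variable as well. Put $\eta=\mathcal E\circ\Delta$, with $l=d$. At each point $\zeta$ occurring in $\mathcal E$ we obtain a $\beta$-path, and Cramer's rule gives $\Delta(u)=\eta_\sigma(u)\prod_{i<d}(1-\zeta_i)$.
\end{proof}

\subsection{Power functions supported on a line}

For $\rho\ge p$, put $e(\rho)=p^6\rho^3$. The point of the next result is that $e(\rho)$ and the depth do not depend on the rank of $R$.

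\begin{proposition}\label{prop:line}
Let $R$ be a surface group of large genus, let $\lambda$ be a line of $R$, and let $y:R\to\Z_p$ be a homomorphism. Then $\delta_\lambda y$, reduced modulo $\rho$, is an $e(\rho)$-th power function on $S=R\setminus\Phi(R)$.
\end{proposition}

\begin{proof}
\emph{Step 1: if $h_1,\ldots,h_p:S\to\F_p$ are $e$-th power functions, then $h_1\cdots h_p$ is a $p^2e$-th power function.}
Let $\varphi_i:K\to\Z_p$ lift the homomorphisms in \eqref{eq:power}. By Lemma~\ref{lem:free}, the maps $\varphi_i/p:\Phi(K)\to\F_p$ factor through a free group. They are therefore the superdiagonal entries of a representation $\Phi(K)\to\UT_{p+1}(\F_p)$. The image of $u^{pe}$ has superdiagonal entries $h_i(u)$, so its $p$-th power is $1+h_1(u)\cdots h_p(u)\E$. Now apply (P1).

\emph{Step 2: if $a:R\to\F_p$ is a homomorphism that is nonzero on $\lambda$, then $\delta_\lambda a$ is a $p^5$-th power function.}
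Let $\gamma\in V=R/\Phi(R)$ be the Poincar\'e dual of $a$. Then $a(\gamma)=0$, so $\gamma\notin\lambda$. Put $W=V/\langle\gamma\rangle$, let $C$ be the image of $\lambda$ in $W$, and let $N$ be the kernel of $R\to W$. By (S2), the map $a$ is the corestriction of a homomorphism $b:N\to\F_p$. For $w\in W$, put $b_w(u)=b((u^p)^{w})$. This is a $p$-th power function. By Step~1,
\[
   h=\sum_{w+C\in W/C}\ \prod_{c\in C}b_{w+c}
\]
is a $p^3$-th power function.

Let $\bar u$ be the image of $u$ in $W$. Then $b_{w+\bar u}(u)=b_w(u)$. If $\bar u=0$, then every $b_w(u)$ is zero. If $\bar u\notin C$, the terms of $h(u)$ are equal in sets of $p$, so again $h(u)=0$. If $\bar u$ spans $C$, the transfer formula gives
\[
   h(u)=\sum_{w+C}b_w(u)^p=\sum_{w+C}b_w(u)=a(u).
\]
Choose $a':V\to\F_p$ with $a'(\lambda)=0$ and $a'(\gamma)\ne0$. Then $\delta_\lambda a=h\cdot(a^{p-1}-a'^{\,p-1})$, and Step~1 applies again.

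\emph{Step 3: the general case.}
Apply Step~2 to every line $\mu$ of $R$, and let $\varphi_\mu:K\to\Z_p$ lift the resulting homomorphisms. On $R_1=\Phi(K)$, put
\[
   x_\mu=\varphi_\mu/p,\qquad x=\sum_\mu x_\mu,\qquad y_1=y/p^6.
\]
For $u\in S$, the value $x_\mu(u^{p^6})$ is a unit exactly when $\delta_\mu(u)=1$. In particular, $x(u^{p^6})$ is a unit.

Write $\rho=p^j$ and put $r=\rho^3$. The monomials in $P_j(x_\lambda)y_1$ have degrees between $1$ and $2j$, and $(2j-1)!$ divides $\rho^2$ in $\Z_p$. Lemma~\ref{lem:free} allows us to apply Lemma~\ref{lem:monomial}(1) to $R_1$, with $s=\beta=1$. Together with Lemma~\ref{lem:cycle-power}, it shows that $P_j(x_\lambda)y_1$, reduced modulo $\rho$, is an $r$-th power function on $S(x\bmod r)$. Let $\varphi$ be the associated homomorphism.

Given $u\in S$, choose $m$ prime to $p$ such that $v=u^{mp^6}$ satisfies $x(v)\equiv1\pmod r$. Then $x_\lambda(v)\equiv\delta_\lambda(u)\pmod p$, so $\varphi(v^r)=m\delta_\lambda(u)y(u)$ by \eqref{eq:idempotent}. The domain of $\varphi$ is open and contains $v^r=u^{me(\rho)}$. Hence it contains $u^{e(\rho)}$, and $\varphi(u^{e(\rho)})=\delta_\lambda(u)y(u)$.
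\end{proof}

\section{The product theorem}\label{sec:product}

In Step~1 above, multiplying power functions increased $e$. We now prove that a cycle function can be multiplied by a path function at no such cost.

\begin{theorem}\label{thm:product}
For every $d$ there is a power $\beta_0(d)$ of $p$ with the following property. Let $\beta_0(d)\le\beta\le r$, let $R$ be a surface group, and let $x:R\to\Z/r$ be surjective. Let $f$ be a $\beta$-cycle function and $\eta$ a $\beta$-path function, both of degree at most $d$. Then $\eta f$ is an $r$-th power function on $S(x)$.
\end{theorem}

\subsection{Free Lie algebras modulo their zero component}

Let $L$ be the free Lie algebra over $\kk$ on $n$ letters, and let $U$ be the free associative algebra on the same letters. Both are graded by multidegrees $\nu\in\mathbb N^n$. We write $|\nu|$ for the total degree, and $a\cdot X$ for the adjoint action of $a\in U$ on $X\in L$.

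\begin{lemma}\label{lem:inert}
Let $\omega:\Z^n\to\Z$ be a homomorphism, let $\fh$ be the ideal of $L$ generated by the components of $\omega$-degree zero, and put $\fg=L/\fh$. Then $\fh/[\fh,\fh]$ is a free $U(\fg)$-module. It has a basis of multihomogeneous elements of $\omega$-degree zero.
\end{lemma}

\begin{proof}
Let $W_1$ be the span of the letters. There is a standard exact sequence
\[
   0\longrightarrow\fh/[\fh,\fh]\longrightarrow U(\fg)\otimes W_1\longrightarrow U(\fg)\longrightarrow\kk\longrightarrow0.
\]
Splice it with a minimal multigraded free resolution of $\fh/[\fh,\fh]$. This gives a free resolution $(U(\fg)\otimes W_i,\partial)$ of $\kk$. For $i\ge2$, the coefficients of $\partial W_{i+1}$ lie in the augmentation ideal. The space $W_2\cong\fh/[L,\fh]$ lies in $\omega$-degree zero. We must show that $W_3=0$.

We have $\fg=\fg_+\oplus\fg_-$, where $\fg_+$ and $\fg_-$ are the subalgebras spanned by the components of positive and negative $\omega$-degree. By the Poincar\'e--Birkhoff--Witt theorem, the homology of $\fg_+$ is computed by the complex
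\[
   C_i=\kk\otimes_{U(\fg_+)}U(\fg)\otimes W_i\cong U(\fg_-)\otimes W_i.
\]
Now $C_2$ lies in nonpositive $\omega$-degrees, while $H_2(\fg_+)$ lies in positive $\omega$-degrees. Thus $H_2(\fg_+)=0$. The minimal resolution of $\kk$ over the connected graded algebra $U(\fg_+)$ therefore has length at most one, and so $H_3(\fg_+)=0$.

Suppose that $W_3\ne0$, and take a nonzero multihomogeneous $w\in W_3$ of least total degree. By minimality, $1\otimes w\in C_3$ is not a boundary. Hence its image in $C_2$ is nonzero. That image has coefficients in the augmentation ideal of $U(\fg_-)$, so $w$ has negative $\omega$-degree. Exchanging $\fg_+$ and $\fg_-$ shows that $w$ has positive $\omega$-degree, a contradiction.
\end{proof}

Now give each letter a \emph{weight} in $\Z/r$, and let $\kappa:\Z^n\to\Z/r$ be the resulting homomorphism. In bounded degree, this grading can be approximated by a $\Z$-grading.

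\begin{lemma}\label{lem:rectify}
There is a power $\beta_0(d)$ of $p$, independent of $n$, $r$ and $\kappa$, with the following property. If $|\nu|\le2d$, there is a homomorphism $\omega:\Z^n\to\Z$ such that, for $0\le\mu\le\nu$,
\[
   \kappa(\mu)=0\quad\Longrightarrow\quad\omega(\mu)=0\quad\Longrightarrow\quad\beta_0(d)\kappa(\mu)=0.
\]
\end{lemma}

\begin{proof}
Let $D$ be the subgroup generated by the $\mu\le\nu$ with $\kappa(\mu)=0$, and put $\overline D=\Q D\cap\Z^n$. Up to renaming the letters, there are finitely many possibilities for $D$. Let $\beta_0(d)$ be the largest $p$-part of the indices $[\overline D:D]$. Choose $\omega$ to vanish on $\overline D$ and on no $\mu\le\nu$ outside $\overline D$.
\end{proof}

Fix $\beta\ge\beta_0(d)$, and call a weight \emph{small} if it is killed by $\beta$. Let $L^0$ be the weight-zero part of $L$, and let $\fk=U\cdot L^0$ be the ideal it generates. We norm $U$, and hence $L$, by the largest absolute value of the coefficient of a word.

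\begin{lemma}\label{lem:lie-product}
Let $f_L:L\to\kk$ and $\eta_U:U\to\kk$ be linear maps of bounded norm that vanish in degrees greater than $d$. Suppose that
\begin{enumerate}
\item $f_L(a\cdot X)=0$ whenever $a$ is a nonempty word and $X$ has small weight;
\item $\eta_U$ vanishes on the two-sided ideal generated by the nonempty words of small weight.
\end{enumerate}
Then there is a linear map $\xi:\fk\to\kk$ of bounded norm such that
\begin{equation}\label{eq:xi}
   \xi(a\cdot X)=\eta_U(a)f_L(X)\qquad(a\in U,\ X\in L^0).
\end{equation}
It vanishes on $[\fk,\fk]$ and in degrees greater than $2d$.
\end{lemma}

\begin{proof}
We construct $\xi$ in each multidegree $\nu$. If $|\nu|>2d$, take zero. Otherwise choose $\omega$ by Lemma~\ref{lem:rectify}, and let $X_1,X_2,\ldots\in\fh$ represent the basis in Lemma~\ref{lem:inert}. In multidegrees at most $\nu$, elements of $\omega$-degree zero have small weight. So in these multidegrees $\eta_U$ factors through $U(\fg)$, and $f_L$ vanishes on $[L,\fh]$. By freeness, we may define a functional on the component of multidegree $\nu$ of $\fh/[\fh,\fh]$ by
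\[
   a\cdot X_j\longmapsto\eta_U(a)f_L(X_j).
\]

Let $a$ be a word and let $X\in L^0$ be multihomogeneous, with $a\cdot X$ of multidegree $\nu$. Then $X$ has $\omega$-degree zero, so
\[
   X\equiv\sum_j(t_j+a_j)\cdot X_j\pmod{[\fh,\fh]}.
\]
Here $t_j\in\kk$, and $a_j$ is a combination of nonempty words of $\omega$-degree zero and multidegree at most $\nu$. By (1) and (2), we have $f_L(X)=\sum_jt_jf_L(X_j)$ and $\eta_U(aa_j)=0$. Hence our functional takes the value $\eta_U(a)f_L(X)$ at $a\cdot X$. This proves that $\xi$ exists.

Since $\eta_U(\fk U)=0$, formula \eqref{eq:xi} shows that $\xi$ kills $[\fk,\fk]$. Finally, up to renaming the letters, there are finitely many choices of $\nu$ with $|\nu|\le2d$ and of the weights of the letters in $\nu$. So the elements $a\cdot X$, with $a$ a word and $X\in L^0$ of norm at most one, span over $\OO$ a lattice containing a bounded multiple of the unit ball of $\fk_\nu$. Thus $\xi$ has bounded norm.
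\end{proof}

\subsection{Passage to surface groups}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By (P2), we may assume that $f=\pi\circ c_{\sigma_1}$ and $\eta=\eta_{\sigma_2}$, where $\sigma_1$ is a $\beta$-cycle and $\sigma_2$ is a $\beta$-path. By (S3), we have
\[
   R=\langle t,y,g_1,\ldots,g_l\mid t^y=tw\rangle,
\]
where $w$ is a word in the $g_i$, and where $x(t)=1$ and $x(y)=x(g_i)=0$. Let $F$ be the free group on these generators.

\emph{Step 1: a universal representation.}
Let $L$ be free on letters $X_t,X_y$ of weight zero and letters $X_{i,k}$ of weight $k$, for $1\le i\le l$ and $k\in\Z/r$. We work modulo degrees greater than $2d$. Fix a primitive $r$-th root of unity $\zeta$, and form the group $\mathcal G=\exp(L)\rtimes\langle c\rangle$, where $c$ has order $r$ and $cXc^{-1}=\zeta^kX$ for $X$ of weight $k$.

Every element of $c\exp(L)$ can be written as
\begin{equation}\label{eq:normal-form}
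   b\,(c\exp X)\,b^{-1},\qquad b\in\exp(L),\quad X\in L^0.
\end{equation}
Indeed, the components of weight $k\ne0$ can be removed by conjugation, one degree at a time, because $1-\zeta^k\ne0$. This process introduces no new letters, and it gives bounded $b$ and $X$ when the original element is bounded.

Define $\iota:F\to\mathcal G$ as follows. Put $\iota(t)=c\exp X_t$ and $\iota(g_i)=\exp(\sum_kX_{i,k})$. Using \eqref{eq:normal-form}, write $\iota(tw)=b_0^{-1}(c\exp X_0)b_0$, where $b_0$ and $X_0$ do not involve $X_y$. Put $\iota(y)=\exp(X_y)b_0$. Let $J\subseteq\fk$ be the ideal generated by
\[
   Z=\exp(-X_y)X_t\exp(X_y)-X_0\in L^0.
\]
Then $\iota(t^y)\equiv\iota(tw)$ modulo $\exp(J)$, so $\iota$ induces a homomorphism $R\to\mathcal G/\exp(J)$.

\emph{Step 2: each $\sigma\in\{\sigma_1,\sigma_2\}$ factors through $\iota$.}
Put
\[
   \sigma(X_t)=r^{-1}\log\sigma(t^r),\qquad\sigma(c)=\sigma(t)\exp(-\sigma(X_t)).
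\]
Then $\sigma(c)^r=1$, and $\sigma(c)$ commutes with $\sigma(X_t)$. Let $\sigma(X_{i,k})$ be the component of $\log\sigma(g_i)$ on which conjugation by $\sigma(c)$ acts as $\zeta^k$. This defines $\sigma(b_0)$ and $\sigma(X_0)$. By the relation of $R$, the unitriangular matrix $b_1=\sigma(y)\sigma(b_0)^{-1}$ satisfies
\[
   b_1^{-1}\,\sigma(c)\exp\sigma(X_t)\,b_1=\sigma(c)\exp\sigma(X_0).
\]
Taking $r$-th powers and logarithms gives $b_1^{-1}\sigma(X_t)b_1=\sigma(X_0)$. It follows that $b_1$ commutes with $\sigma(c)$. Put $\sigma(X_y)=\log b_1$. We obtain a representation of $\mathcal G$ with $\sigma(Z)=0$, whose composite with $\iota$ is the given one. The images of the letters are strictly upper triangular and have bounded denominators.

\emph{Step 3: the functional.}
A unitriangular matrix conjugates $\sigma(c)$ to $\operatorname{diag}(\zeta_i)$. Consequently a strictly upper triangular matrix of small weight is a multiple of $\E$ in the case of $\sigma_1$, and is zero in the case of $\sigma_2$. Let $v$ be the fixed vector of $\sigma_2(c)$ with last coordinate $1$. It is bounded, being the average of the last basis vector under $\sigma_2(c)$. Define
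\[
   f_L(X)=\pi(\text{corner entry of }\sigma_1(X)),\qquad
   \eta_U(a)=\text{first coordinate of }\sigma_2(a)v.
\]
Since $\E$ commutes with all strictly upper triangular matrices, these maps satisfy the hypotheses of Lemma~\ref{lem:lie-product}. Let $\xi$ be the resulting functional. It vanishes on $J=U\cdot Z$, because $f_L(Z)=0$. It also vanishes on $[\fk,\fk]$. Hence $\varphi=\xi\circ\log\circ\,\iota$ is a well-defined homomorphism on the preimage $K_1\le R$ of $\exp(\fk)/\exp(J)$.

Let $u\in S(x)$, lift it to $F$, and write $\iota(u)$ in the form \eqref{eq:normal-form}. Then $\log\iota(u^r)=r\,b\cdot X\in\fk$. Moreover, $\sigma_1(u^r)=1+r\sigma_1(X)$, and $\sigma_2(u)$ fixes $\sigma_2(b)v$. Therefore $u^r\in K_1$ and
\[
   \varphi(u^r)=\eta_U(b)\cdot rf_L(X)=\eta(u)f(u).
\]

\emph{Step 4: the depth.}
The images under $\iota$ of the generators are bounded. So for a bounded $N$ we have $\iota(F)\le(1+\mathfrak a)\langle c\rangle$, where $\mathfrak a$ is the $\OO$-span of the elements $p^{-N|a|}a$, with $a$ a nonempty word of length $|a|$. The ring $\mathfrak a$ satisfies $\mathfrak a^{2d+1}=0$. Thus, for each $j$, we have $\iota(\Phi^k(F))\le1+p^j\mathfrak a$ for some $k$ bounded in terms of $j$. Since $\xi$ has bounded norm, $\varphi$ vanishes modulo any given $m$ on $K_1\cap\Phi^k(R)$ for a bounded $k$. Now apply (P1).
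\end{proof}

\section{Roots of central characters}\label{sec:roots}

\subsection{The gluing construction}

Fix $n\ge4$ and put $d=2n$. Fix a power $\beta\ge\beta_0(d)$ of $p$ that is divisible by $d!$ in $\Z_p$. For a power $\rho$ of $p$, put
\begin{equation}\label{eq:parameters}
   r=\rho^n,\qquad e=e(\rho),\qquad e_1=pe=p^7\rho^3,\qquad \tau=\frac{r}{\beta^2e_1}.
\end{equation}
We take $\rho$ so large that $\tau>1$. Finally, put
\begin{equation}\label{eq:cost-gain}
   Q_*=pe_1r=p^8\rho^{n+3},\qquad T_*=e_1r\tau^2=p^{-7}\beta^{-4}\rho^{3n-3}.
\end{equation}

\begin{proposition}\label{prop:step}
Let $\psi$ be a central character on an open normal subgroup $R$ of large index in $\Gamma$. Let $x:R\to\Z_p$ be a homomorphism that is nonzero modulo $p$ and $\Gamma$-invariant modulo $r$. Then there is a central character $\psi^+$ on an open normal subgroup $R^+$ such that
\begin{enumerate}
\item $\Phi^k(R)\le R^+\le R^{Q_*}R'$ for a bounded $k$;
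\item $u^{Q_*}\in R^+$ whenever $u\in R$ and $x(u)$ is a unit;
\item $T_*\psi^+(z)=\psi(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: two partitions of unity.}
Put $R_0=\Phi(R)$ and $x_0=x/p$. We define $R_{i+1}$ and $x_{i+1}$ for $i=0,1$ as follows. Let
\[
   S_i=\{u\in R_i:x_i(u)\equiv1\pmod r\},
\]
and let $\Lambda_i$ be the set of lines of $R_i$ on which $x_i$ is nonzero modulo $p$. Both sets are $\Gamma$-stable. By Proposition~\ref{prop:line}, applied with $y=x_i$, there are a bounded $k_i$ and homomorphisms
\[
   y_\lambda:K_{i+1}=\langle u^e:u\in S_i\rangle\Phi^{k_i}(R_i)\longrightarrow\Z/\rho\qquad(\lambda\in\Lambda_i)
\]
such that $y_\lambda(u^e)=\delta_\lambda(u)$ for $u\in S_i$. Put $R_{i+1}=\Phi(K_{i+1})$ and $x_{i+1}=x_i/e_1$. Then $R_{i+1}$ is normal in $\Gamma$, and $x_{i+1}$ is invariant modulo $r$.

For $\lambda\in\Lambda_i$, let $M_\lambda$ be its stabilizer in $\Gamma$. It fixes $y_\lambda$ by (P4), and $M_\lambda/R_i$ is cyclic by Lemma~\ref{lem:stabilizer}. If $u\in S_0$, then $u^{e_1}\in S_1$. We write $\lambda(u)\in\Lambda_0$ and $\mu(u)\in\Lambda_1$ for the lines spanned by $u$ and by $u^{e_1}$. Functions on $S_0$ will also be regarded as functions on $\wt S_0$.

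\emph{Step 2: roots fixed by cyclic subgroups.}
Choose $z_0\in\T$ with $\tau^2z_0=\psi(z)$. By (S4), its order divides $\tau^2[\Gamma:R]$. Let $\mathcal R$ be the set of homomorphisms $\chi:\wt R_0\to\T$ with $\tau^2\chi=\psi$ and $\chi(z)=z_0$. The group $\Gamma$ acts on $\mathcal R$. The difference of two members of $\mathcal R$ is a homomorphism $R_0\to\tau^{-2}\Z_p/\Z_p$.

Suppose that $R_0\le H\le\Gamma$ and that $H/R_0$ is cyclic. Then $H$ fixes a member of $\mathcal R$. Indeed, the restriction of $\psi$ to $\wt R_0$ extends to $\wt H$, as in Lemma~\ref{lem:cyclic}(2). By \eqref{eq:index}, the index $[\Gamma:H]$ is divisible by the order of $z_0$. So by (S4) the extension has a $\tau^2$-th root taking the value $z_0$ at $z$.

Choose $\chi_\lambda\in\mathcal R$ fixed by $M_\lambda$ for one $\lambda$ in each $\Gamma$-orbit of $\Lambda_0$, and define the other $\chi_\lambda$ by conjugation. Then $\lambda\mapsto\chi_\lambda$ is $\Gamma$-equivariant.

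\emph{Step 3: the first gluing.}
Let $\mu\in\Lambda_1$, and choose $\chi_\mu\in\mathcal R$ fixed by $M_\mu$. For $\lambda\in\Lambda_0$, write $\chi_\lambda-\chi_\mu=\tau^{-2}m_\lambda$, where $m_\lambda:R_0\to\Z/\tau^2$. We construct an $M_\mu$-invariant $(\beta e_1)$-cycle function $f_\mu:S_1\to\Z_p$ of degree at most $d$ such that
\begin{equation}\label{eq:first-gluing}
   f_\mu(u^{e_1})\equiv m_{\lambda(u)}(u)\pmod\tau\qquad(u\in S_0).
\end{equation}

Fix $\lambda\in\Lambda_0$. Put $M=M_\mu\cap M_\lambda$ and $H=MK_1$, and let $M/R_1=\langle gR_1\rangle$ have order $s$. The maps $x_0/e:K_1\to\Z/r$ and $y_\lambda:K_1\to\Z/\rho$ are $H$-invariant, and $m_\lambda$ is $MR_0$-invariant. Apply Lemma~\ref{lem:cyclic}(2) to these three maps, and divide the results by $p$, $p$ and $e_1$, respectively. We obtain homomorphisms $\hat x,\hat y,\hat m:H\to\Q_p$ that map $R_1$ into $\Z_p$. On $R_1$ we have $\hat x\equiv x_1\pmod r$, and for $u\in S_0$ we have
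\[
   \hat y(u^{e_1})\equiv\delta_\lambda(u)\pmod\rho,\qquad
   \hat m(u^{e_1})\equiv m_\lambda(u)\pmod{\tau^2}.
\]

The map $a=s\hat x$ sends $M$ into $\Z_p$. There are $t,t'\in\Z_p$ such that $y'=\hat y-t\hat x$ and $m'=\hat m-t'\hat x$ also send $M$ into $\Z_p$. Indeed, if $s=1$ we take $t=t'=0$. If $s>1$, then $\hat x(g^s)$ is a unit by Lemma~\ref{lem:stabilizer}, and we can make $y'$ and $m'$ vanish at $g$.

By \eqref{eq:index}, applied to $K_1$, the index $[H:M]$ is divisible by $p^2rs$. Lemma~\ref{lem:free} shows that $a,y',m'$ factor modulo $rs$ through a free group. On $S_1$ we have
\[
   P_n(\hat y)\,\hat m\equiv P_n(y'+t)(m'+t')\pmod r.
\]
The right-hand side is a polynomial of degree at most $d$ in $y'$ and $m'$. Apply Lemma~\ref{lem:monomial}(1), with $\beta e_1$ in place of $\beta$, to its nonconstant monomials, and divide by the factorials. Represent its constant term by a multiple of $\hat x$. By \eqref{eq:idempotent} and \eqref{eq:parameters}, the result is an $M$-invariant $(\beta e_1)$-cycle function $f_{\mu\lambda}:S_1\to\Z_p$ with
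\[
   f_{\mu\lambda}(u^{e_1})\equiv\delta_\lambda(u)m_\lambda(u)\pmod\tau\qquad(u\in S_0).
\]
Make this choice for one $\lambda$ in each $M_\mu$-orbit, and define the other $f_{\mu\lambda}$ by conjugation. Conjugates of cycle functions are cycle functions, since $x_1$ is invariant modulo $r$. Then $f_\mu=\sum_\lambda f_{\mu\lambda}$ is $M_\mu$-invariant and satisfies \eqref{eq:first-gluing}.

We construct the pair $(\chi_\mu,f_\mu)$ for one $\mu$ in each $\Gamma$-orbit of $\Lambda_1$, and define the other pairs by conjugation. The functions
\[
   h_\mu:\wt S_0\to\T,\qquad h_\mu(u)=\chi_\mu(u)+\tau^{-2}f_\mu(u^{e_1}),
\]
then form a $\Gamma$-equivariant family. Hence
\[
   h(u)=h_{\mu(u)}(u)
\]
is a $\Gamma$-invariant function on $\wt S_0$. By \eqref{eq:first-gluing},
\begin{equation}\label{eq:close}
   h_\mu(u)\equiv\chi_{\lambda(u)}(u)\pmod{\tau^{-1}\Z_p/\Z_p}\qquad\text{for all }\mu\in\Lambda_1,\ u\in\wt S_0.
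\end{equation}

\emph{Step 4: the second gluing.}
Fix $o\in\Lambda_1$. We show that $h-\chi_o$ is an $e_1r$-th power function on $S_0$. Write $\chi_\mu-\chi_o=\tau^{-2}l_\mu$ with $l_\mu:R_0\to\Z_p$ a homomorphism, and put
\[
   g_\mu=f_\mu-f_o+l_\mu/e_1.
\]
This is a $(\beta e_1)$-cycle function on $S_1$, and $h_\mu(u)-h_o(u)=\tau^{-2}g_\mu(u^{e_1})$. By \eqref{eq:close},
\begin{equation}\label{eq:divisible}
   g_\mu(u^{e_1})\in\tau\Z_p\qquad(u\in S_0).
\end{equation}

Put $r_2=r/e_1$ and $S_2=\{w\in R_2:x_2(w)\equiv1\pmod{r_2}\}$. If $v\in S_1$, then $v^{e_1}\in S_2$ and $(v^{e_1})^{r_2}=v^r$. A $(\beta e_1)$-cycle for $x_1:R_1\to\Z/r$ restricts to a $\beta$-cycle for $x_2:R_2\to\Z/r_2$. Hence $g_\mu(v)=g'_\mu(v^{e_1})$ for a $\beta$-cycle function $g'_\mu$ on $S_2$ of degree at most $d$.

Lift $y_\mu$ to a homomorphism $K_2\to\Z_p$. By Lemmas~\ref{lem:free} and~\ref{lem:monomial}(2), there is a $\beta$-path function $\eta_\mu$ on $S_2$, of degree at most $d$, with $\eta_\mu\equiv P_n(y_\mu/p)\pmod\tau$. By \eqref{eq:idempotent},
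\[
   \eta_\mu(v^{e_1})\equiv\delta_\mu(v)\pmod\tau\qquad(v\in S_1).
\]
Combining this with \eqref{eq:divisible}, we obtain the following equality in $\T$:
\[
   h(u)-\chi_o(u)=\tau^{-2}\Bigl(f_o(u^{e_1})+\sum_{\mu\in\Lambda_1}(\eta_\mu g'_\mu)(u^{e_1^2})\Bigr).
\]
By Lemma~\ref{lem:cycle-power}, the function $f_o$ is an $r$-th power function on $S_1$. By Theorem~\ref{thm:product}, each $\eta_\mu g'_\mu$ is an $r_2$-th power function on $S_2$. Since $e_1^2r_2=e_1r$, properties (P2) and (P3) show that $h-\chi_o$ is an $e_1r$-th power function on $S_0$.

\emph{Step 5: the new character.}
By Step~4, for a bounded $k$ with $p^k\ge T_*$ there is a homomorphism
\[
   \varphi:R^+=\langle u^{e_1r}:u\in S_0\rangle\,\Phi^k(R_0)\longrightarrow\T
\]
that is trivial on $\Phi^k(R_0)$ and satisfies $\varphi(u^{e_1r})=h(u)-\chi_o(u)$. The subgroup $R^+$ is normal in $\Gamma$ and satisfies (1). If $x(u)$ is a unit, then $u^{pm}\in S_0$ for some $m$ prime to $p$, and (2) follows.

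Since $T_*[\Gamma:R]$ divides $[\Gamma:R_0]$, fact (S4) gives a homomorphism $\chi:\wt R_0\to\T$ with $e_1r\chi=\chi_o$. Define $\psi^+=\chi+\varphi$ on the preimage of $R^+$. Then (3) holds, because $T_*\chi=\psi$.

It remains to check invariance. A conjugate of $\chi$ differs from $\chi$ by a homomorphism on $R_0$ that is killed by $T_*$. So $\psi^+$ is invariant on the preimage of $\Phi^k(R_0)$. For $u\in\wt S_0$ we have $\psi^+(u^{e_1r})=h(u)$, which is invariant too. These elements generate the preimage of $R^+$, so $\psi^+$ is a central character.
\end{proof}

\subsection{Iteration}

The next lemma supplies the homomorphism $x$ required in Proposition~\ref{prop:step}.

\begin{lemma}\label{lem:start}
Let $R$ be an open normal subgroup of large index in $\Gamma$, and put $Q_0=p^{16}r^3$. There are a normal subgroup $K$ of $\Gamma$, with $\Phi^k(R)\le K\le R$ for a bounded $k$, and a homomorphism $x:K\to\Z_p$ that is $\Gamma$-invariant modulo $r$, with the following property. For every $u\in R\setminus\Phi(R)$, we have $u^{Q_0}\in K$, and $x(u^{Q_0})$ is a unit.
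\end{lemma}

\begin{proof}
The stabilizer of a line of $R$ fixes it pointwise. So we can choose a nonzero linear form on every line, $\Gamma$-equivariantly. These forms define an invariant nowhere vanishing function $R\setminus\Phi(R)\to\F_p$. By Proposition~\ref{prop:line} and (P2), it is a $p^9$-th power function. By (P4), we obtain a normal subgroup $K_1$ and a homomorphism $x_1:K_1\to\Z_p$, invariant modulo $p$, such that every $x_1(u^{p^9})$ is a unit.

Put $R_0=\Phi(K_1)$ and $x_0=x_1/p$. Let $\lambda$ be a line of $R_0$ on which $x_0$ is nonzero modulo $p$. Lemmas~\ref{lem:stabilizer} and~\ref{lem:cyclic}(2) give an $M_\lambda$-invariant homomorphism $b_\lambda:R_0\to\Z_p$ with $b_\lambda\equiv x_0\pmod p$. Choose the $b_\lambda$ equivariantly. On the set where $x_0$ is a unit, the function $\sum_\lambda\delta_\lambda b_\lambda$ is invariant and takes unit values. By Proposition~\ref{prop:line}, its reduction modulo $r$ is an $e(r)$-th power function. Let $x$ be a lift of the associated homomorphism. Since $p^9\cdot p\cdot e(r)=Q_0$, the lemma follows.
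\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
The number $\beta$ depends only on $p$ and $n$. By \eqref{eq:cost-gain},
\[
   \lim_{\rho\to\infty}\frac{\log T_*}{\log Q_*}=\frac{3n-3}{n+3}.
\]
Choose $n$, and then $\rho$, so that $T_*>Q_*^{3-\varepsilon}$. Then choose $j$ so that $T=T_*^j$ and $Q=Q_0Q_*^j$ satisfy $T\ge Q^{3-\varepsilon}$.

Given $R$ and $\psi$, take $K$ and $x$ from Lemma~\ref{lem:start}, restrict $\psi$ to $\wt K$, and apply Proposition~\ref{prop:step}. On the resulting subgroup, $x/Q_*$ takes values in $\Z_p$ and is invariant modulo $r$. It takes a unit value at $u^{Q_0Q_*}$ for every $u\in R\setminus\Phi(R)$. So Proposition~\ref{prop:step} applies again, with $x/Q_*$ in place of $x$. After $j$ applications we obtain the required $R^+$ and $\psi^+$.
\end{proof}

\section{Schur and Bogomolov multipliers}\label{sec:multipliers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
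We may assume that $\varepsilon<1$. Take $k,Q,T$ from Theorem~\ref{thm:roots}, applied with $\varepsilon/2$. Map $\wt\Gamma$ onto $\UT_3(\F_p)$ by sending $a_1,b_1$ to generators and $a_2,b_2$ to the identity. For $l\ge1$, this restricts to a central character $\psi_0$ on $N_0=\Phi^l(\Gamma)$ such that $\psi_0(z)$ has order $p$. Take $l\ge k$ so large that Theorem~\ref{thm:roots} applies to $N_0$.

Repeated application of that theorem gives open normal subgroups $N_0\ge N_1\ge\cdots$ and central characters $\psi_i$ on $N_i$ such that $\psi_i(z)$ has order $pT^i$. We claim that
\[
   \expn(\Gamma/N_i)\mid p^lQ^i.
\]
This is clear for $i=0$. Assume it for $i$, and let $g\in\Gamma$. If $g\in N_i$, then $g^{p^k}\in\Phi^k(N_i)\le N_{i+1}$. Otherwise $g$ has order $s>1$ modulo $N_i$. By Lemma~\ref{lem:cyclic}(1), we have $g^s\in N_i\setminus\Phi(N_i)$, so $g^{sQ}\in N_{i+1}$. This proves the claim.

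Given a large power $q$ of $p$, choose $i$ maximal with $p^{l+2}Q^i\le q$, and put
\[
   G=\Gamma/\bigl(\Phi^2(N_i)\cap\Gamma^q\Gamma'\bigr).
\]
This finite group has exponent exactly $q$. By Lemma~\ref{lem:multiplier},
\[
   \expn\B(G)\ge T^i\ge Q^{i(3-\varepsilon/2)}\ge\Bigl(\frac{q}{p^{l+2}Q}\Bigr)^{3-\varepsilon/2}.
\]
The last expression exceeds $q^{3-\varepsilon}$ when $q$ is sufficiently large. Since $\B(G)$ is a quotient of $\M(G)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is Theorem~\ref{thm:main} with $\varepsilon=1$. For (2), take a Schur cover of the group in Theorem~\ref{thm:main}. For (3), recall that $\expn\M(G)$ divides $q\cdot\expn\M(R(2,q))$ for every finite group $G$ of exponent $q$. This is due to Moravec \cite{Moravec2007}; see \cite[Theorem~1 and Corollary~3]{VaughanLee2021}.
\end{proof}

\begin{remark}\label{rem:comparison}
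Table~\ref{tab:comparison} lists the earlier counterexamples to the Schur exponent conjecture alongside Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\caption{Finite groups of exponent $q$ with $\expn\M(G)>q$}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
Source & Exponent $q$ & $\expn\M(G)$\\
\midrule
Bayes--Kautsky--Wamsley \cite{BKW1974} & $4$ & $2q$\\
Vaughan-Lee \cite{VaughanLee2020} & $5$ and $9$ & $pq$\\
Vaughan-Lee \cite{VaughanLee2021} & $25$, $27$, and $2^k$ with $k\ge2$ & $pq$\\
Theorem~\ref{thm:main} & every large power of any prime & $>q^{3-\varepsilon}$\\
\bottomrule
\end{tabular}
\end{table}

Our construction needs $q$ to be a high power of $p$. It does not decide whether $\expn\M(G)\mid p^2$ for all finite groups of exponent $p$. Nor does it decide whether $\expn\M(G)$ is bounded by some fixed power of $\expn G$; it shows that such a power would have to be at least the third.
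\end{remark}

\section*{Declaration of AI use}

This paper, including its proofs, was produced by Claude (Anthropic). No machine computation enters the arguments. They have not been independently refereed.

\end{document}
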